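\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\hd}{\hat d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\title{Corrected Brownian approximations for rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expectations attached to the first crossing of a curved boundary by a random walk have Brownian limits, and Keener found corrections of order $1/\sqrt n$ for smooth problems. Here the corrections are established for non-arithmetic steps with three moments and for all boundaries whose modulus of continuity satisfies $\int_0^1(\omega(s)/\sqrt s)^3\,ds/s<\infty$. First passage probabilities are included, and the crossing time need not be integrable or even finite. For skewed steps no weaker condition on the modulus suffices. For symmetric steps the exact condition is $\omega(s)=o(\sqrt s)$.
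\end{abstract}

\section{Introduction and main results}

Consider a random walk $S_k=X_1+\dots+X_k$ whose steps are independent copies of a variable $X$ with $EX=0$ and $EX^2=1$. Put $W_n(k/n)=S_k/\sqrt n$, and write $W$ for standard Brownian motion. A continuous function $b$ on $[0,\infty)$ with $b(0)>0$ determines the crossing times
\[
\tau_n=\inf\{k/n:W_n(k/n)\ge b(k/n)\},\qquad \tau_0=\inf\{t:W(t)\ge b(t)\}.
\]
These may be infinite, and a function of the crossing time and position is then read as zero. For bounded $f$, let $u(t,x)$ be the expected value of $f$ at the first crossing when Brownian motion starts from $x\le b(t)$ at time $t$. Then $u_t+\frac12u_{xx}=0$ below the boundary, and $u(0,0)$ is the Brownian approximation to $Ef(\tau_n,W_n(\tau_n))$.

The error in this approximation has two sources of order $1/\sqrt n$. One is the skewness of the steps. The other is the excess over the boundary, which enters through
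\[
\rho=\frac{ES_{T_0}^2}{2ES_{T_0}},\qquad T_0=\inf\{k>0:S_k\ge0\}.
\]
Corrections for linear boundaries go back to Siegmund~\cite{si79} and Siegmund and Yuh~\cite{sy82}; Denisov, Tarasov and Wachtel~\cite{dtw} give recent bounds for constant boundaries under a third moment. For Lipschitz boundaries, Nagaev~\cite{na70} bounded the error in crossing probabilities by $O(1/\sqrt n)$. Hogan~\cite{ho84} studied the excess over smooth curves, and Gobet and Menozzi~\cite{gm10} obtained the corresponding correction for Gaussian Euler schemes in smooth domains. The closest result to ours is that of Keener~\cite{ke13}:
\begin{equation}\label{keener}
\begin{split}
Ef(\tau_n,W_n(\tau_n))=u(0,0)&+\frac{EX^3}{6\sqrt n}E\int_0^{\tau_0}u_{xxx}(t,W(t))\,dt\\
&+\frac{\rho}{\sqrt n}E(f_x-u_x)(\tau_0,W(\tau_0))+o(1/\sqrt n).
\end{split}
\end{equation}
He assumes Cram\'er's condition, four moments, uniform integrability of the $\tau_n$, a bounded derivative for $b$, two bounded derivatives for $f$, and bounded derivatives for $u$ up to $u_{xxxx}$ and $u_{tt}$. He notes that first passage probabilities fall outside his theorem, and that Hogan's treatment of them is heuristic.

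This paper determines the moduli of continuity of $b$ for which the expansion holds, and removes or weakens the other assumptions. Let $\omega_b(s)=\sup\{|b(t)-b(t')|:|t-t'|\le s\}$.

\begin{thm}\label{main}
Suppose that:
\begin{enumerate}
\item $EX=0$, $EX^2=1$, $E|X|^3<\infty$, and $X$ is non-arithmetic, that is, $P(X\in a\mathbb Z)<1$ for every $a>0$.
\item $b(0)>0$ and
\begin{equation}\label{cubic}
\int_0^1\Bigl(\frac{\omega_b(s)}{\sqrt s}\Bigr)^3\frac{ds}{s}<\infty.
\end{equation}
\item Either $f$, $f_t$, $f_x$ and $f_{xx}$ are bounded and continuous, or $f(t,x)=I\{t\le T\}$ with $0<T<\infty$.
\end{enumerate}
Then the limit
\[
J=\lim_{r\downarrow0}E\int_0^{\tau_0}u_{xxx}(t,W(t))\,I\{b(t)-W(t)>r\}\,dt
\]
exists and is finite, and as $n\to\infty$,
\begin{equation}\label{expansion}
Ef(\tau_n,W_n(\tau_n))=u(0,0)+\frac{EX^3}{6\sqrt n}J+\frac{\rho}{\sqrt n}\bigl[Ef_x(\tau_0,W(\tau_0))-u_x(0,0)\bigr]+o(1/\sqrt n).
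\end{equation}
\end{thm}

Under Keener's assumptions the integral defining $J$ converges absolutely, and $u_x$ gives a bounded martingale, so \eqref{expansion} reduces to \eqref{keener}. The form \eqref{expansion} is needed because $u_x$ may have no boundary values. The choices $f=I\{t\le T\}$ and $f=1$ give expansions for $P(\tau_n\le T)$ and $P(\tau_n<\infty)$. Arithmetic steps cannot be allowed: for simple random walk and $b=1$, the excess is $\lceil\sqrt n\rceil-\sqrt n$, which has no limit.

Without skewness the boundary may be rougher.

\begin{thm}\label{sym}
Suppose that assumptions 1 and 3 hold, that $b(0)>0$, and that $\omega_b(s)=o(\sqrt s)$ as $s\downarrow0$. If $X$ is symmetric, or if $EX^3=0$ and $E|X|^3\log(2+|X|)<\infty$, then \eqref{expansion} holds with the term containing $J$ deleted.
\end{thm}

Both conditions on the modulus are best possible, for each individual step distribution.

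\begin{thm}\label{sharp}
Let $X$ satisfy assumption 1, and let $\omega$ be continuous, increasing and concave on $[0,1]$ with $\omega(0)=0$.
\begin{enumerate}
\item[(a)] Suppose that $EX^3\ne0$ and $\int_0^1(\omega(s)/\sqrt s)^3\,ds/s=\infty$. Then there are a boundary with $b(0)>0$ and $\omega_b\le\omega$, and a smooth $f=f(t)$ with bounded support, such that $\sqrt n\,|Ef(\tau_n)-Ef(\tau_0)|\to\infty$.
\item[(b)] Suppose that $EX^3=0$ and $\limsup_{s\downarrow0}\omega(s)/\sqrt s>0$. Then there is a boundary with $b(0)>0$ and $\omega_b\le\omega$ for which the conclusion of Theorem~\ref{sym} fails with $f=I\{t\le1\}$.
\end{enumerate}
\end{thm}

For example, the modulus $\sqrt s\,(\log1/s)^{-a}$ is admissible for skewed steps exactly when $a>1/3$, and for symmetric steps exactly when $a>0$. The classical condition for $\tau_0$ to have a density is stronger than \eqref{cubic}, having a square in place of the cube; see Lewis and Silver~\cite{ls88}, and Kaufman and Wu~\cite{kw88} for singular examples. The cube appears here because the parts of $J$ that are linear and quadratic in the oscillation of $b$ cancel.

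In the proofs space is reflected. Put $y=-x$, $g=-b$ and $\xi=-X$, regard $f$ and $u$ as functions of $(t,y)$, and keep the letter $W$ for $-W$. Let $\ep=1/\sqrt n$ and
\[
\Omega=\{(t,y):y>g(t)\},\qquad d=y-g(t),\qquad \hd=d\wedge1,\qquad d_\ep=\hd\vee\ep.
\]
The walk started at $Z=(t,y)\in\Omega$ is $Z_k=(t+k\ep^2,y+\ep\xi_1+\dots+\ep\xi_k)$. It is \emph{alive} for $k<N$, where $N$ is the first $k$ with $Z_k\notin\Omega$. With $\tau$ the exit time of Brownian motion, define
\begin{align*}
L\varphi&=\varphi_t+\tfrac12\varphi_{yy},& L_\ep\varphi(t,y)&=\ep^{-2}[E\varphi(t+\ep^2,y+\ep\xi)-\varphi(t,y)],\\
GF(Z)&=E_Z\int_t^\tau F(s,W(s))\,ds,& G_\ep F(Z)&=\ep^2E_Z\sum_{k<N}F(Z_k).
\end{align*}
Let $\bar u=u$ on $\Omega$ and $\bar u=f$ elsewhere. As in~\cite{ke13}, the starting point is the telescoping identity
\begin{equation}\label{tele}
Ef(Z_N)-u(0,0)=G_\ep L_\ep\bar u(0,0).
\end{equation}
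We must show that the left side, divided by $\ep$, tends to
\begin{equation}\label{goal}
\rho\bigl[u_y(0,0)-Ef_y(\tau_0,W(\tau_0))\bigr]+\frac{E\xi^3}6\lim_{r\downarrow0}G(u_{yyy}I\{d>r\})(0,0).
\end{equation}
Section~\ref{sec:heat} supplies the estimates that replace bounded derivatives of $u$. Sections~\ref{sec:local} and~\ref{sec:skew} treat one short time window, rescaled to unit length. The windows are combined in Section~\ref{sec:global}, and Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}.

\section{Estimates for the heat equation near the boundary}\label{sec:heat}

In Sections~\ref{sec:heat}--\ref{sec:skew}, $g$ is defined on $\R$, is constant on $(-\infty,-1]$ and on $[1,\infty)$, and satisfies
\begin{equation}\label{flat}
|g(t)-g(t')|\le r\delta(r)\quad\text{if }|t-t'|\le r^2\le1.
\end{equation}
Here $\delta$ is a positive function on $(0,1]$ with
\begin{equation}\label{gauge}
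\delta(0+)=0,\qquad\delta(r)\le\delta(1)=\delta_0,\qquad\delta(s)\le\delta(r)\max(r/s,s/r)^{1/2},
\end{equation}
and $\delta_0$ is a small absolute constant fixed in this section. In particular $\delta(r)\ge\delta_0\sqrt r$. These assumptions are invariant under time reversal. Brownian motion started on the graph of $g$ passes below it at once, by the law of the iterated logarithm. So all boundary points are regular, and Donsker's theorem applies to the killed walk on bounded time intervals.

For a positive function $M$, write $\varphi=O^*(M)$ if $\varphi$ is smooth in $\Omega$ and
\[
|\partial_t^i\partial_y^k\varphi|\le C_{ik}M\hd^{-2i-k}\quad\text{for all }i,k\ge0.
\]
Let $\cB_r(t,y)=[t,t+r^2/4]\times[y-r/2,y+r/2]$. The standard \emph{interior estimates} say that if $|\varphi|\le M$ and $|\partial_t^i\partial_y^kL\varphi|\le C_{ik}Mr^{-2-2i-k}$ on $\cB_r(Z)$ for all $i,k$, then $|\partial_t^i\partial_y^k\varphi(Z)|\le C'_{ik}Mr^{-2i-k}$. Given $t_0$, put $\ell=y-g(t_0)$ and
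\[
Q_r=\{(t,y)\in\Omega:t_0\le t\le t_0+r^2,\ \ell\le r\}.
\]
The constants in the next two lemmas do not depend on $\delta_0$.

\begin{lem}\label{lem:flat}
Let $r\le1$, and let $\varphi$ be continuous on $\overline{Q_r}$ and smooth inside. Suppose that $|\varphi|\le M$ and $|L\varphi|\le M'/r^2$ in $Q_r$, and that $|\varphi|\le M'$ on the graph. Then there is a number $a$ with $|a|\le CM/r$ such that
\[
|\varphi-a\ell|\le C(\theta^3+\delta(r))M+CM'\quad\text{on }Q_{\theta r},\qquad0<\theta\le1/4.
\]
\end{lem}

\begin{proof}
Put $\delta=\delta(r)$, and rescale so that $r=1$ and $t_0=g(t_0)=0$. From a point with $t\le1/2$ and $y\le\delta$, Brownian motion leaves $Q_1$ through the graph with probability $1-O(\delta)$. So $|\varphi|\le C(\delta M+M')$ at such points. Let $\varphi_0$ solve $L\varphi_0=0$ in $[0,1/2)\times(\delta,1)$, with value $0$ on $y=\delta$ and the values of $\varphi$ on $t=1/2$ and on $y=1$. The maximum principle gives $|\varphi-\varphi_0|\le C(\delta M+M')$. By odd reflection across $y=\delta$ and interior estimates, $\varphi_0=a(y-\delta)+O(\theta^3M)$ for $t\le\theta^2$ and $\delta\le y\le\theta$, with $|a|\le CM$.
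\end{proof}

The part played by the distance to a flat boundary is taken by
\[
h(t,y)=y-E_{t,y}\,g(\tau).
\]
This function solves $Lh=0$, vanishes continuously on the graph, and satisfies $|h-\ell|\le2\delta_0$.

\begin{lem}\label{lem:h}
If $\delta_0$ is small, then for each $t_0$ there are numbers $a_r>0$, $0<r\le1$, such that $a_1=1$,
\[
|h-a_r\ell|\le C\delta(r)a_rr\quad\text{on }Q_r,\qquad |a_s/a_r-1|\le C\delta(r)\quad\text{for }r/2\le s\le r.
\]
\end{lem}

\begin{proof}
We show by induction along $r=\theta^k$ that $|h-a_r\ell|\le A\delta(r)a_rr$ on $Q_r$. This holds for $r=1$ if $A\ge2$. Apply Lemma~\ref{lem:flat} to $h-a_r\ell$ with $M'=\delta(r)a_rr$. It gives $a_{\theta r}=a_r(1+O(A\delta(r)))$ with
\[
|h-a_{\theta r}\ell|\le C[(\theta^3+\delta_0)A+1]\delta(r)a_rr\quad\text{on }Q_{\theta r}.
\]
Since $\delta(\theta r)\ge\theta^{1/2}\delta(r)$, the induction closes if $a_{\theta r}\ge a_r/2$ and $C[(\theta^3+\delta_0)A+1]\le A\theta^{3/2}/2$. To arrange this, choose $\theta$ small, then $A$ large, then $\delta_0$ small. For $\theta^{k+1}<r\le\theta^k$ take $a_r=a_{\theta^k}$.
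\end{proof}

Define
\[
v=h_y,\qquad D=h/v,\qquad q=h_{yy}/v.
\]
Apply interior estimates at $(t_0,y)$ to $h-a_{2d}\ell$ if $d\le1/2$, and to $h-\ell$ otherwise. They show that $v=a_{\hd}(1+O(\delta(\hd)))>0$ and
\begin{equation}\label{hest}
D=d(1+O(\delta(\hd))),\qquad q=O^*(\delta(\hd)/\hd),\qquad v=O^*(v),\qquad D=O^*(d).
\end{equation}
Thus $D_y=1-Dq=1+O(\delta(d))$ for $d\le1$. If $\delta_0$ is small, the second bound in Lemma~\ref{lem:h} gives, for points $Z=(t,y)$ and $Z'=(t',y')$ of $\Omega$,
\begin{equation}\label{vcomp}
v(Z')\le Cv(Z)\max(\hd/\hd',\hd'/\hd)^{1/8}\quad\text{if }|t-t'|\le(\hd\vee\hd')^2.
\end{equation}
In particular $C^{-1}\hd^{1/8}\le v\le C\hd^{-1/8}$. Since $v$, $vD$ and $vq$ are annihilated by $L$, the product rule gives
\begin{equation}\label{ident}
L(v\varphi(D))=\tfrac12v\varphi''(D)D_y^2,\qquad L(vDq)=vD_yq_y.
\end{equation}

The next lemma is a one-dimensional version of the boundary Harnack expansions of Kukuljan~\cite{ku21} and Torres-Latorre~\cite{tl23}.

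\begin{lem}\label{lem:bh}
Let $R\le1$, and let $\varphi$ be continuous on $\overline{Q_R}$, smooth inside and zero on the graph, with $|\varphi|\le M$ and $|L\varphi|\le M/R^2$. If $\delta_0$ is small, there is a number $c$ with $|c|\le CM/(a_RR)$ such that $|\varphi-ch|\le CM(r/R)^2$ on $Q_r$ for all $r\le R$.
\end{lem}

\begin{proof}
Start with $c_0=0$ and $M_0=M$, and suppose that $|\varphi-c_kh|\le M_k$ on $Q_r$, where $r=\theta^kR$. Apply Lemma~\ref{lem:flat} with $M'=M\theta^{2k}$, and put $c_{k+1}=c_k+a/a_r$. By Lemma~\ref{lem:h}, $|a\ell-ah/a_r|\le C\delta_0M_k$ on $Q_r$. For small $\theta$ and $\delta_0$ we may therefore take
\[
M_{k+1}=C(\theta^3+\delta_0)M_k+CM\theta^{2k}\le\tfrac12\theta^2M_k+CM\theta^{2k}.
\]
Hence $M_k\le CM\theta^{2k}$. The bounds $|c_{k+1}-c_k|\le CM\theta^{2k}/(a_rr)$ decrease geometrically, and $h\le Ca_rr$ on $Q_r$. So $c=\lim c_k$ has the required properties.
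\end{proof}

The value of $\delta_0$ is now fixed. Interior estimates, \eqref{hest} and the inequality $\hd\le C\delta(\hd)v$ give the following consequence.

\begin{cor}\label{cor:w}
Let $F=O^*(1)$ vanish for $t\ge2$, and let $w=GF$. For each $t_0\ge0$ there is a constant $c(t_0)=O(1)$ such that $w-c(t_0)h=O^*(d^2)$ at the points $(t_0,y)$ with $d\le1$. Consequently, for $t\ge0$,
\[
w=O^*(v\hd),\qquad w_{yy}=O^*(\delta(\hd)v/\hd),
\]
and $|dw_y-w|\le C\delta(d)vd$ when $d\le1$.
\end{cor}

\section{An approximation for $G_\ep F$}\label{sec:local}

In this section and the next, starting times are non-negative, $G$ and $G_\ep$ count only times $t<2$, and functions on $\Omega$ are extended by zero. The step size is any $\ep\le\ep_0$, where $\ep_0$ depends only on the law of $\xi$. Constants may depend on that law and on the constants in $F=O^*(1)$, but not on $g$. Put
\[
v_\ep(t,y)=v(t,g(t)+d_\ep),\qquad e(z)=E\min(z\xi^2,\xi^4/z).
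\]
Then $e(z)\le E|\xi|^3$, $1/2\le e(2z)/e(z)\le2$, and $e(z)\ge e(1)/z$ for $z\ge1$. Also
\[
\int_0^\infty e(z)\,\frac{dz}z=2E|\xi|^3<\infty.
\]

\begin{lem}\label{lem:taylor}
Let $z=r/\ep\ge2$. Suppose that $|\partial_t^i\partial_y^k\varphi|\le Mr^{-2i-k}$ on $\cB_r(t,y)$ for $i+k\le4$, and that $|\varphi(t+\ep^2,y')|\le M(1+|y'-y|^2/r^2)$ for all $y'$. Then at $(t,y)$,
\[
\Bigl|L_\ep\varphi-L\varphi-\frac\ep6E[\xi^3;|\xi|\le z/2]\,\varphi_{yyy}\Bigr|\le C\ep Mr^{-3}e(z).
\]
In particular $|L_\ep\varphi-L\varphi|\le C\ep Mr^{-3}$.
\end{lem}

\begin{proof}
Let $\cT=\varphi+\ep\xi\varphi_y+\ep^2\varphi_t+\frac12\ep^2\xi^2\varphi_{yy}+\ep^3\xi\varphi_{ty}$, so that $E\cT=\varphi+\ep^2L\varphi$. The difference $\varphi(t+\ep^2,y+\ep\xi)-\cT$ equals $\frac16\ep^3\xi^3\varphi_{yyy}+O(M(1+\xi^4)/z^4)$ when $|\xi|\le z/2$, and is $O(M\xi^2/z^2)$ otherwise. Now take expectations.
\end{proof}

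Suppose that $\varphi=O^*(v\hd^\kappa)$ with $\kappa=1/2$ or $1$. By \eqref{vcomp}, the lemma applies with $r=\hd$ and $M=Cv\hd^\kappa$ wherever $d\ge2\ep$. Where $d<2\ep$, \eqref{vcomp} gives $|L_\ep\varphi|\le Cv_\ep\ep^{\kappa-2}$ directly.

The following is a weighted form of the bound of Hogan and Keener~\cite[Lemma 2.2]{ke13} for the time spent near the boundary.

\begin{lem}\label{lem:occ}
For $0<r\le1$,
\[
G(vI\{r/2<\hd\le r\})\le Cr^2v\min(1,\hd/r)^{1/2},\qquad G_\ep(v_\ep I\{r/2<d_\ep\le r\})\le Cr^2v_\ep.
\]
\end{lem}

\begin{proof}
Let $\varphi(x)=\sqrt x/(\sqrt x+\sqrt r)$, so that $-x^2\varphi''(x)$ is comparable to $\min(x/r,r/x)^{1/2}$. Put $\Psi=\ee^{-t}v\varphi(D)$. Then $\Psi=O^*(v\min(1,\hd/r)^{1/2})$, and by \eqref{ident},
\[
-L\Psi\ge C^{-1}v\hd^{-2}\min(\hd/r,r/\hd)^{1/2}\qquad(t\le2).
\]
It\^o's formula gives $G(-L\Psi)\le\Psi$, which proves the first bound. By Lemma~\ref{lem:taylor} with $\kappa=1/2$,
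\[
|L_\ep\Psi-L\Psi|\le C\ep v\hd^{-3}(\hd/r)^{1/2}\le\frac{C\ep}{\hd\wedge r}\,(-L\Psi).
\]
So for a large constant $K$ and $r\ge K\ep$, we have $-L_\ep\Psi\ge-\frac12L\Psi$ on $\{d\ge K\ep\}$. Apply optional stopping to the non-negative supermartingale $\Psi(Z_{k\wedge N}+(0,K\ep))$, stopped at time $2$. This gives the second bound for $r\ge K\ep$, and the choice $r=K\ep$ in $\Psi$ also covers smaller $r$.
\end{proof}

Summation over dyadic scales gives
\begin{equation}\label{oneoverd}
G(I\{\hd\le r\}/\hd)\le C\sqrt r\,v,\qquad G_\ep(I\{d_\ep\le r\}/d_\ep)\le C\sqrt r\,v_\ep.
\end{equation}

The excess is handled with the harmonic function of the walk on a half-line, as in~\cite{ke13}. Replacing that function by Lipschitz sub- and supersolutions avoids any need for a rate in the renewal theorem.

\begin{lem}\label{lem:layer}
Let $0<\lambda<\rho$. There is a constant $C_\lambda$ such that for every large $K$ there are Lipschitz functions $V_\pm\ge0$ on $\R$ with the following properties: $V_-=0$ on $(-\infty,0]$; $V_\pm(z)=z+\rho\pm\lambda$ for all large $z$; and
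\[
\pm[EV_\pm(z+\xi)-V_\pm(z)]\le C_\lambda z^{-2}e(z)I\{z\ge K\},\qquad z>0.
\]
\end{lem}

\begin{proof}
Let $V=0$ on $(-\infty,0]$. For $z>0$ let $V(z)$ be the mean of $S_k$ at the first time $S_k\ge z$. Conditioning on the first step gives $EV(z+\xi)=V(z)$ for $z>0$. The ladder height $S_{T_0}$ has a finite second moment because $E|X|^3<\infty$~\cite{la76}, and it is non-arithmetic by the Wiener--Hopf factorization. So by the renewal theorem~\cite[Chapter XI]{fe71}, $V(z)-z$ is bounded on $(0,\infty)$ and tends to $\rho$.

The averages $\bar V_\pm(z)=\lambda^{-1}\int_0^\lambda V(z\pm s)\,ds$ are Lipschitz, and $\pm[E\bar V_\pm(z+\xi)-\bar V_\pm(z)]\le0$ for $z>0$. Put $l_\pm(z)=z+\rho\pm\lambda$. Since $\bar V_\pm(z)-z\to\rho\pm\lambda/2$, there is $z_0\ge1$ with $\pm(l_\pm-\bar V_\pm)\ge\lambda/4$ on $[z_0,\infty)$. Given $K>2z_0$, choose $\theta\in(0,1)$ so small that $\pm(l_\pm-(1\pm\theta)\bar V_\pm)>0$ on $[z_0,K]$. Let $V_\pm=(1\pm\theta)\bar V_\pm$ on $(-\infty,z_0]$, and on $[z_0,\infty)$ let
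\[
V_+=\min\{(1+\theta)\bar V_+,l_+\},\qquad V_-=\max\{(1-\theta)\bar V_-,l_-\}.
\]
At points where $V_\pm=(1\pm\theta)\bar V_\pm$, the left side of the required inequality is at most zero. At other points $z>K$ and $V_\pm(z)=l_\pm(z)$. There the left side is at most
\[
E[|V_\pm-l_\pm|(z+\xi);z+\xi\le z_0]\le C_\lambda E[|\xi|;|\xi|\ge z/2]\le C_\lambda z^{-2}e(z).\qedhere
\]
\end{proof}

Fix a smooth non-decreasing $\zeta$ equal to $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\zeta_r=\zeta(D/r)$ for $r\le1$ and $\zeta_r=0$ for $r>1$.

\begin{thm}\label{local}
Let $F=O^*(1)$ vanish for $t\ge1$. Put $w=GF$, $m=w_y-GF_y$ and $J_r=G(\zeta_rw_{yyy})$. Then
\[
\cE_\ep=\ep^{-1}(G_\ep F-GF)-\tfrac16E[\xi^3J_{\ep(1+|\xi|)}]
\]
satisfies $|\cE_\ep|\le Cv_\ep$, and $\cE_\ep\to\rho m$ locally uniformly in $\Omega$ as $\ep\downarrow0$.
\end{thm}

\begin{proof}
By adding and subtracting a smooth function of $t$, it suffices to treat $F\ge0$ vanishing for $t\ge2$. Write $z=\hd/\ep$ and $\gamma_\ep=E[\xi^3\zeta_{\ep(1+|\xi|)}]$. This function vanishes for $D\le\ep$, and equals $E[\xi^3;|\xi|\le z/2]+O(e(z))$ for $z\ge2$. We first prove both assertions for
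\[
\cE'_\ep=\ep^{-1}(G_\ep F-w)-\tfrac16G_\ep(\gamma_\ep w_{yyy}).
\]

\emph{The bound.} By Corollary~\ref{cor:w} and Lemma~\ref{lem:taylor},
\begin{equation}\label{onestep}
\Bigl|L_\ep w+F-\frac\ep6\gamma_\ep w_{yyy}\Bigr|\le C\ep v_\ep d_\ep^{-2}e(d_\ep/\ep).
\end{equation}
Since $G_\ep L_\ep w=-w$, Lemma~\ref{lem:occ} gives $|\cE'_\ep|\le Cv_\ep\sum_{j\ge0}e(2^j)\le Cv_\ep$.

\emph{The limit.} Fix $\lambda$, $K$ and a sign in Lemma~\ref{lem:layer}, and put $\rho'=\rho\pm\lambda$. The function $H(x)=V_\pm(x)-x-\rho'$ vanishes for $x\ge K_1$, say. Following Siegmund's shift of the boundary~\cite{si79}, let $w^\circ(t,y)=w(t,y+\rho'\ep)$, and define $F^\circ$ likewise. Put $\alpha(t)=w(t,g(t)+\ep)/\ep\ge0$ and
\[
U=w^\circ+\ep\alpha(t)H(d/\ep)\quad\text{on }\Omega,\qquad U=0\quad\text{elsewhere}.
\]
We claim that for a suitable $K_2$, uniformly on $\Omega$,
\begin{equation}\label{claim}
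\pm\Bigl(L_\ep U+F^\circ-\frac\ep6\gamma_\ep w_{yyy}\Bigr)\le\ep v_\ep d_\ep^{-2}\bigl[C_\lambda e(z)I\{z\ge K\}+o(1)I\{z\le K_2\}\bigr].
\end{equation}

Suppose first that $z>K_2\ge4(K+K_1)$. The bound \eqref{onestep} holds with $L_\ep w^\circ+F^\circ$ in place of $L_\ep w+F$, because the shift changes $w_{yyy}$ by $O(v\hd^{-2}/z)$. The difference $U-w^\circ$ vanishes for $d\ge K_1\ep$, and is bounded by $C_1\ep v(t,g(t)+\ep)$, where $C_1$ depends on $\lambda$ and $K$. So by \eqref{vcomp},
\[
|L_\ep(U-w^\circ)|\le CC_1\ep^{-1}vz^{1/8}P(|\xi|>z/2)\le CC_1z^{-7/8}\,\ep v\hd^{-2}e(z).
\]
This gives \eqref{claim} once $K_2^{7/8}\ge C_1$.

Now suppose that $z\le K_2$ at the point $(t,y)$. Lemmas~\ref{lem:h} and~\ref{lem:bh}, with $t_0=t$, show that
\[
w(s,y')=\alpha(t)(y'-g(t))^++o(\ep v_\ep)
\]
uniformly for $s\in\{t,t+\ep^2\}$ and $y'-g(t)=O(\ep)$. Also $g(t+\ep^2)-g(t)=o(\ep)$, and so $\alpha(t+\ep^2)=\alpha(t)+o(v_\ep)$. It follows that $U(t,y)=\ep\alpha(t)V_\pm(z)+o(\ep v_\ep)$ and, uniformly for bounded $\xi$,
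\[
\pm U(t+\ep^2,y+\ep\xi)\le\pm\ep\alpha(t)V_\pm(z+\xi)+o(\ep v_\ep).
\]
For a step that leaves $\Omega$, this uses the Lipschitz property together with $V_+\ge0$, or with $V_-=0$ on $(-\infty,0]$. Both sides are $O(\ep v_\ep(1+\xi^2))$, so we may take expectations and apply Lemma~\ref{lem:layer}. For small $\ep$ we have $\alpha(t)\le Cv_\ep$ with $C$ independent of $K_2$, since $v_\ep\sim v(t,g(t)+\ep)$ by Lemma~\ref{lem:h}. The terms $F^\circ$ and $\ep\gamma_\ep w_{yyy}$ are $o(v_\ep/\ep)$. This proves \eqref{claim}.

Apply $G_\ep$ to \eqref{claim}. Locally uniformly, $-G_\ep L_\ep U=U=w+\ep\rho'w_y+o(\ep)$. Since $|F^\circ-F|\le C\ep/d_\ep$, Donsker's theorem and \eqref{oneoverd} give $G_\ep F^\circ=G_\ep F+\ep\rho'GF_y+o(\ep)$. So by Lemma~\ref{lem:occ},
\[
\pm(\cE'_\ep-\rho'm)\le C_\lambda v\int_{K/2}^\infty e(z)\,\frac{dz}z+o(1).
\]
Letting $\ep\downarrow0$, then $K\to\infty$, then $\lambda\downarrow0$, we obtain $\cE'_\ep\to\rho m$.

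\emph{Comparison of $\cE_\ep$ and $\cE'_\ep$.} For $\ep\le s\le1$ let $F_s=(\zeta_s-\zeta_{2s})w_{yyy}$. This function is $O^*(\delta(s)v/s^2)$, and is supported where $\hd$ is comparable to $s$. By Lemma~\ref{lem:occ} and interior estimates, $GF_s=O^*(\delta(s)v(\hd/s)^{1/2})$. Hence
\[
|(L_\ep-L)GF_s|\le C\ep\delta(s)v_\ep d_\ep^{-3}(d_\ep/s)^{1/2}.
\]
Since $G_\ep F_s-GF_s=G_\ep(L_\ep-L)GF_s$, Lemma~\ref{lem:occ} gives $|G_\ep F_s-GF_s|\le C\delta(s)(\ep/s)^{1/2}v_\ep$. Summing over $s=r,2r,4r,\dots$ shows that for all $r\ge\ep$,
\[
|G_\ep(\zeta_rw_{yyy})-J_r|\le Cv_\ep\sum_{j\ge0,\;2^j\ep\le1}2^{-j/2}\delta(2^j\ep).
\]
The sum is bounded and tends to zero. Take $r=\ep(1+|\xi|)$, multiply by $|\xi|^3$, and take expectations.
\end{proof}

\section{An approximation for $J_r$}\label{sec:skew}

Corollary~\ref{cor:w} and Lemma~\ref{lem:occ} give
\begin{equation}\label{crude}
|J_r-J_s|\le C\delta(r)v\min(1,\hd/r)^{1/2},\qquad r\le1,\quad r\le s\le2r.
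\end{equation}
This is summable over dyadic scales only if $\int_0^1\delta(r)\,dr/r<\infty$. The next lemma exhibits the cancellation that allows a cube. Let $p(t,y)$ be the density at time $t$ of Brownian motion started at $Z=(t_0,y_0)$ and killed on leaving $\Omega$, with $p=0$ for $t\le t_0$.

\begin{lem}\label{lem:wronski}
Let $0<r<s\le1/4$ and $\phi=\zeta_r-\zeta_s$. Then
\[
J_r(Z)-J_s(Z)=\frac12\iint\phi q^2(pw_y-p_yw)\,dy\,dt+O\Bigl(v(Z)\sup_{x\le4s}\delta(x)\Bigr).
\]
\end{lem}

\begin{proof}
We have $h_{yyy}=v(q_y+q^2)$, and $L(Dh_{yy})=v(1-Dq)q_y$ by \eqref{ident}. The difference is $vq^2+hqq_y$. Therefore the linear differential operator
\[
\mathcal R\varphi=\varphi_{yyy}-L(D\varphi_{yy})-\tfrac12(q^2\varphi)_y-\tfrac12q^2\varphi_y
\]
annihilates $h$. At any point with $d\le1$, subtract from $w$ the constant multiple of $h$ given by Corollary~\ref{cor:w}. With \eqref{hest}, this shows that $\mathcal Rw=O(1/d)$. Hence
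\[
\phi w_{yyy}=L(\phi Dw_{yy})+\tfrac12(\phi q^2w)_y+\tfrac12\phi q^2w_y+O(\phi/d)+\mathcal C.
\]
Here $\mathcal C$ collects the terms with derivatives of $\phi$. It is $O(\delta(d)v/d^2)$, and is supported where $d$ is comparable to $r$ or to $s$. Multiply by $p$ and integrate. The first term gives $-(\phi Dw_{yy})(Z)$, which fits in the stated error. So do the last two terms, by \eqref{oneoverd} and Lemma~\ref{lem:occ}. Integration by parts in $y$ in the second term completes the proof.
\end{proof}

\begin{thm}\label{window}
Let $F$, $w$ and $m$ be as in Theorem~\ref{local}. Suppose that either (i) $\int_0^1\delta(r)^3\,dr/r<\infty$, or (ii) $\xi$ satisfies the extra condition in Theorem~\ref{sym}. Then $|G_\ep F-GF|\le C\ep d_\ep^{-1/8}$, and locally uniformly in $\Omega$,
\[
\ep^{-1}(G_\ep F-GF)\to\rho m+\tfrac16E\xi^3\,J_0.
\]
In case (ii) the last term is absent. In case (i), $J_0=\lim_{r\downarrow0}G(w_{yyy}I\{d>r\})$, the functions under this limit are bounded by $C\hd^{-1/8}$, and $C$ depends also on an upper bound for the integral in (i).
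\end{thm}

\begin{proof}
In case (ii), $E[\xi^3J_{\ep(1+|\xi|)}]$ vanishes if $\xi$ is symmetric. Otherwise it equals $E[\xi^3(J_{\ep(1+|\xi|)}-J_\ep)]$. By \eqref{crude}, the difference inside is at most $Cv_\ep\log(2+|\xi|)$, and is $o(v_\ep)$ for fixed $\xi$. Dominated convergence and Theorem~\ref{local} finish this case.

In case (i), let $\Delta=1\wedge(|t-t_0|^{1/2}+|y-y_0|)$. Away from $Z$, the density $p$ solves the time-reversed equation, vanishes continuously on the graph, and is at most $C/\Delta$. We claim that for $d\le1$,
\begin{equation}\label{pest}
|dp_y-p|\le C\delta(d)p+\frac{Cd^2}{\Delta^2(\Delta+d)}.
\end{equation}
If $d$ is at most a small multiple of $\Delta$, apply the time reversal of Lemma~\ref{lem:bh} with $R$ comparable to $\Delta$. It gives $p=c\check h+O^*(d^2/\Delta^3)$ at the point in question, where $\check h$ is the time-reversed analogue of $h$. Since $|d\check h_y-\check h|\le C\delta(d)\check h$, the claim follows. For larger $d$, interior estimates give $|p_y|\le C/\Delta^2$, which suffices.

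Now $d(pw_y-p_yw)=p(dw_y-w)-w(dp_y-p)$. So Corollary~\ref{cor:w}, \eqref{hest} and \eqref{pest} give
\[
q^2|pw_y-p_yw|\le C\delta(d)^3\frac{pv}{d^2}+\frac{Cd^{-1/8}}{\Delta^2(\Delta+d)}.
\]
By Lemma~\ref{lem:occ}, the first term has integral at most $Cv(Z)\int_0^{4s}\delta(x)^3\,dx/x$ over $\{d\le4s\}$. For the second, consider a dyadic shell on which $\Delta$ is comparable to $R$. It contributes $O(R^{-1/8})$ if $R\ge\hd(Z)/4$, and $O(R\hd(Z)^{-9/8})$ otherwise. Its total integral over $\{d\le1\}$ is therefore $O(\hd(Z)^{-1/8})$, and the part from $\{d\le4s\}$ tends to zero with $s$, locally uniformly in $Z$.

By Lemma~\ref{lem:wronski} and \eqref{crude}, $|J_r|\le C\hd^{-1/8}$, and $J_r$ converges locally uniformly as $r\downarrow0$. If $d<\ep\le r$, summing \eqref{crude} gives the better bound $|J_r|\le Cv(d/\ep)^{1/2}\le C\ep^{-1/8}$. Replacing $\zeta_r$ by $I\{d>r\}$ changes $J_r$ by $O(\delta(r\wedge1)v)$. The result now follows from Theorem~\ref{local} and dominated convergence.
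\end{proof}

\section{An approximation for $Ef(\tau_n,W_n(\tau_n))$}\label{sec:global}

We return to the boundary of Theorem~\ref{main} or~\ref{sym}, continued as a constant for $t<0$, and lift the time restriction on $G$ and $G_\ep$. The two theorems are proved together. For Theorem~\ref{sym}, all limits multiplied by $E\xi^3$ are to be omitted.

Condition \eqref{cubic} implies $\omega_b(s)=o(\sqrt s)$. So in both cases there is $R_0\le1$ with the following property. For every $s$ and every $R\le R_0$, the function $R^{-1}g(s+R^2t)$, $|t|\le1$, continued as a constant on either side, satisfies \eqref{flat} and \eqref{gauge} with
\[
\delta(r)=\max\Bigl\{\delta_0\sqrt r,\ \sup_{0<x\le1}\frac{\omega_b(R^2x^2)}{Rx}\min(r/x,x/r)^{1/2}\Bigr\}.
\]
Under \eqref{cubic}, $\int_0^1\delta(r)^3\,dr/r$ is bounded uniformly in $R$, as one sees by bounding the supremum of cubes by a dyadic sum. We call $[s,s+R^2]$ a \emph{window}. After rescaling, the results above apply in it with step size $\ep/R$.

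Multiples of $1/n$ are called grid times, and $n$ is assumed large. Let $\Theta(x)=\min(x^{-1/8},x^{-3})$. The first lemma uses time reversal, as in~\cite[Lemma 3.3]{ke13} and~\cite{dtw}.

\begin{lem}\label{lem:near}
Fix $\theta\in(0,1)$, and let $s,t$ be grid times with $\theta\le t-s\le1/\theta$. For the walk started at $Z=(s,y)$, and for $\ep\le r\le1$,
\[
P_Z(\text{alive at }t,\ d\le r)+E_Z[\Theta((d\vee\ep)/r);\text{alive at }t]\le Cr^{9/8}(1+d(Z))^{-5/2},
\]
where $d$ on the left is evaluated at time $t$. The same bound holds for Brownian motion, with $\ep=0$.
\end{lem}

\begin{proof}
By the Berry--Esseen theorem, an increment of the walk over a time bounded below lies in a given interval of length $r$ with probability $O(r)$. By Rosenthal's inequality, an increment over a bounded time exceeds $x$ in modulus with probability $O(x^{-3})$. If $d(Z)$ is large, then on the event in question one of the two halves of $[s,t]$ carries an increment exceeding $d(Z)/4$ in modulus. Conditioning on that half bounds the probability by $Cr(1+d(Z))^{-3}$.

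Next fix $R\le R_0$ with $2R^2\le\theta$. On the same event, the walk run backwards from $(t,g(t)+r)$ with the last steps reversed stays in $\Omega$ for a time $R^2$. Apply Theorem~\ref{window} and Corollary~\ref{cor:w} to this reversed walk, with $F\ge0$ a fixed non-zero function of time. They give $G_\ep F\le Cd_\ep^{7/8}$ in rescaled units, so the reversed walk survives with probability $O(r^{7/8})$. Conditioning on its steps bounds the original probability by $Cr^{15/8}$.

The geometric mean of the two bounds, with weights $5/6$ and $1/6$, proves the assertion for the probability. For the expectation, sum over dyadic values of $d\le1$, and use $E_Z[d^{-3};d>1]\le C(1+d(Z))^{-3}$. The Brownian case follows by letting $n\to\infty$.
\end{proof}

A \emph{patch} on a window is a continuous function $w$, zero off $\Omega$, which in rescaled coordinates is bounded, is supported in $\{1/4\le t\le3/4,\ d\le1\}$, and has $Lw=O^*(1)$. For processes started at the origin and $0<r<b(0)$, let $\tau^r$ be the first time Brownian motion reaches $d=r$, and put
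\begin{gather*}
\cD_n(w)=\ep^{-1}G_\ep(L_\ep w-Lw)(0,0),\\
m^r(w)=Ew_y(\tau^r,W(\tau^r)),\qquad J^r(w)=G(w_{yyy}I\{d>r\})(0,0).
\end{gather*}

\begin{lem}\label{lem:patch}
For a patch $w$ on $[s,s+R^2]$, the limits $m^0(w)$ and $J^0(w)$ as $r\downarrow0$ exist, and
\[
\cD_n(w)\to\rho m^0(w)+\tfrac16E\xi^3\,J^0(w).
\]
If $s>0$ and $\ep\le\ep_0R$, then
\[
|\cD_n(w)|\le CR^{-1}E[\Theta((d\vee\ep)/R);\text{alive}],
\]
where the expectation refers to the first grid time in the window. The numbers $|m^r(w)|$ and $|J^r(w)|$ obey the corresponding Brownian bound, uniformly in $r$.
\end{lem}

\begin{proof}
Work in rescaled coordinates, and write $\ep$ for the rescaled step. With $F=-Lw$, It\^o's formula gives $w=GF$, and $G_\ep(L_\ep w-Lw)=G_\ep F-GF$. We claim that this is at most $C\ep\Theta(d\vee\ep)$ in modulus. For $d\le3$ the claim is in Theorem~\ref{window}.

If the walk starts with $d=x>3$, then $GF=0$ there. Stop the walk when $d\le2$ for the first time. By Doob's and Rosenthal's inequalities, this happens before time $1$ with probability $O(x^{-3})$. If $d>1$ at that time, then $|G_\ep F|\le C\ep$ by Theorem~\ref{window}. Otherwise $|G_\ep F|\le C$, and the last step had length at least $1/2$. The probability of this second alternative is at most
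\[
C\ep^{-2}\bigl[P(\ep|\xi|>x/4)+x^{-3}P(\ep|\xi|\ge1/2)\bigr]\le C\ep x^{-3}.
\]
This proves the claim.

From a point $Z$ with $d>r$, we have $E_Zw_y(\tau^r,W(\tau^r))=w_y(Z)-E_Z\int^{\tau^r}F_y\,dt$. By \eqref{oneoverd}, this is $O(v(Z))$ and tends to $m(Z)$. Stopping at $d=2$ improves the bound to $C\Theta(d)$, and does the same for the bound on $G(w_{yyy}I\{d>r\})$ in Theorem~\ref{window}.

Now apply the Markov property at the start of the window; this step is not needed if $s\le0$. The limits follow from Theorem~\ref{window} and Donsker's theorem, with Lemma~\ref{lem:near} supplying uniform integrability. Undoing the scaling multiplies each of the three functionals by $1/R$.
\end{proof}

The next lemma takes the place of uniform integrability of the $\tau_n$. Let $g_r(t)=\max_{[t,t+r^2]}g$, and let $\bar d(t,y)$ be the least $r\in\{1,2,4,\dots\}$ with $y\le g_r(t)+r$. Then $\bar d\le2(1+d)$, and $\cB_{\bar d/2}(t,y)\subset\Omega$ when $\bar d\ge2$. For the walk started at the origin, put
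\[
\pi_n(t)=E[\bar d(Z_{\lfloor nt\rfloor})^{-5/2};\tau_n>t].
\]

\begin{lem}\label{lem:global}
For all large $n$, $\int_0^\infty\pi_n(t)\,dt\le C$, and the Brownian analogue of this integral is finite. If
\begin{equation}\label{tight}
\lim_{T\to\infty}\limsup_{n\to\infty}P(T<\tau_n<\infty)=0,
\end{equation}
then also $\lim_{T\to\infty}\limsup_{n\to\infty}\int_T^\infty\pi_n(t)\,dt=0$.
\end{lem}

\begin{proof}
In this proof $r$, $x$ and $K\ge2$ are powers of two. Let $A_r(t)=P(\tau_n>t,\ \bar d(Z_{\lfloor nt\rfloor})\le r)$. For a grid time $t\ge r^2$, consider the height $Y$ of a walk that is alive at time $t-r^2$.

If $Y\le g_r(t)+Kr$, then the walk is killed by time $t+r^2$ with conditional probability at least $1/C_K$, provided $n\ge n_K$. To see this, apply the central limit theorem at a grid time in $[t,t+r^2]$ where $g\ge g_r(t)-1$. Suppose instead that $xr<Y-g_r(t)\le2xr$ with $x\ge K$. Then $\bar d\le2xr$ at time $t-r^2$, and the conditional probability that $\bar d\le r$ at time $t$ is $O(x^{-3})$. Hence
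\begin{equation}\label{recursion}
A_r(t)\le C_KP(t-r^2<\tau_n\le t+r^2)+C\sum_{x\ge K}x^{-3}A_{2xr}(t-r^2).
\end{equation}
Let $M=\sup_{r\ge1}r^{-2}\int_0^TA_r(t)\,dt$, which is at most $T$. Integration of \eqref{recursion} gives $M\le1+2C_K+CM/K$. Taking $K$ large shows that $\int_0^\infty A_r\le Cr^2$. Since $\pi_n\le\sum_rr^{-5/2}A_r$, the first assertion follows, and Fatou's lemma gives the Brownian version.

For any $K$ and $n\ge n_K$, \eqref{recursion} now yields
\[
\int_T^\infty A_r\le2r^2C_KP(T-r^2<\tau_n<\infty)+Cr^2/K,\qquad T\ge r^2.
\]
Let $n$, $T$ and $K$ tend to infinity in that order, and sum over $r$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sym} for smooth $f$]
Extend $f$ to negative times by $f(-t,y)=2f(0,y)-f(t,y)$. We first regularize it in the manner of Whitney. Take a partition of unity $1=\phi_*+\sum_{i\ge i_0}\phi_i$ on $\Omega$, with all terms uniformly $O^*(1)$, such that $\phi_i$ is supported in $\{2^{-i-2}\le d\le2^{-i+2}\}$ and $\phi_*$ in $\{d\ge2^{-i_0-2}\}$. Such a partition is obtained from cutoffs in $2^i(y-g^{(i)}(t))$, where $g^{(i)}$ is $g$ mollified at scale $4^{-i}$. Choose $i_0$ with $2^{-i_0+2}\le R_0$. Let $f_i$ be $f$ mollified with even kernels, at scale $4^{-i}$ in time and $2^{-i}$ in space. Put
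\[
f^*=\phi_*u+\sum_i\phi_if_i\quad\text{on }\Omega,\qquad f^*=f\quad\text{elsewhere}.
\]
At a point $(t_0,y_0)$ with $d=r$ small, let $\cT=f(t_0,y_0)+f_y(t_0,y_0)(y-y_0)$. Mollification preserves $\cT$. So $f^*-\cT=O^*(r^2)$ on $\cB_r(t_0,y_0)$, and $f^*-\cT=O(r^2+|t-t_0|+|y-y_0|^2)$ for $|t-t_0|\le1$. Also $L\cT=L_\ep\cT=0$. Away from the boundary, interior estimates apply to $u$ at a scale comparable to $\bar d$. With Lemma~\ref{lem:taylor}, these facts give $f_y^*=f_y+O(\hd)$, $Lf^*=O^*(1)$, and
\begin{equation}\label{fstar}
|f^*_{yyy}|\le C\bar d^{-3}/\hd,\qquad\ep^{-1}|L_\ep f^*-Lf^*|\le C\bar d^{-3}/d_\ep.
\end{equation}
They also give $\ep^{-1}(L_\ep f^*-Lf^*)\to\frac16E\xi^3f^*_{yyy}$, uniformly on each set $\{d\ge r\}$.

Take equally spaced windows $[s_j,s_j+R_0^2]$, and a smooth partition of unity $\chi_j(t)$ on $[0,\infty)$ made of translates supported in their middle halves. The functions $w_j=\chi_j(\bar u-f^*)$ are patches with uniform constants.

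Identity \eqref{tele} is a finite telescoping sum if $f$ vanishes for large $t$. In general, cut $f$ off smoothly near time $T$ and let $T\to\infty$ with $n$ fixed. This is justified by Lemma~\ref{lem:global}, because $|L_\ep\bar u|\le C\ep^{-2}\bar d^{-3}$ uniformly in $T$. Since $Lu=0$, we obtain
\begin{equation}\label{decomp}
\ep^{-1}[Ef(Z_N)-u(0,0)]=\cD_n(f^*)+\sum_j\cD_n(w_j).
\end{equation}
By Lemmas~\ref{lem:near} and~\ref{lem:patch}, $|\cD_n(w_j)|\le C\int_{s_j-2}^{s_j-1}\pi_n$ when $s_j\ge3$. By Lemma~\ref{lem:near} and \eqref{fstar}, the times in $[k,k+1)$ contribute at most $C\int_{k-2}^{k+1}\pi_n$ to $|\cD_n(f^*)|$ when $k\ge3$. On a bounded time interval, the contribution to $\cD_n(f^*)$ converges to the corresponding part of $\frac16E\xi^3Gf^*_{yyy}(0,0)$. This follows from Donsker's theorem, with \eqref{oneoverd} controlling the neighbourhood of the boundary for small times and Lemma~\ref{lem:near} doing so for the others.

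By Lemma~\ref{lem:global}, \eqref{decomp} is therefore bounded in $n$. For $f=1$ this shows that $P(\tau_n<\infty)\to P(\tau_0<\infty)$, which with Donsker's theorem gives \eqref{tight}. The contributions of large times are thus uniformly small, and \eqref{decomp} tends to
\begin{equation}\label{limit}
\rho\sum_jm^0(w_j)+\frac{E\xi^3}6\Bigl[Gf^*_{yyy}(0,0)+\sum_jJ^0(w_j)\Bigr].
\end{equation}
The Brownian bounds in the three lemmas dominate $\sum_jm^r(w_j)$ and $\sum_jJ^r(w_j)$ uniformly in $r$. So the bracket equals $\lim_{r\downarrow0}G(u_{yyy}I\{d>r\})(0,0)$, and this limit exists. Moreover,
\[
\sum_jm^r(w_j)=E(u_y-f_y^*)(\tau^r,W(\tau^r))=u_y(0,0)-Ef_y(\tau^r,W(\tau^r))+O(r).
\]
Here optional stopping is applied to $u_y$, which is bounded on $\{d\ge r\}$, first with $f$ cut off in time and then in the limit. Finally $\tau^r\uparrow\tau_0$, and $P(\tau^r<\infty)=P_{0,-r}(\tau<\infty)\to P(\tau_0<\infty)$. Hence \eqref{limit} equals \eqref{goal}.
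\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sym} for $f=I\{t\le T\}$]
Passing to complements, let $u(t,y)=P_{t,y}(\tau>T)$ for $t\le T$, and let $\bar u$ be its extension by zero off $\Omega$. In this proof $G$ counts only times $t<T$, and $G_\ep$ only times $t<T_n=\lfloor nT\rfloor/n$. At time $T_n$ we have $1-u\le C\Theta((d\vee\ep)/\ep)$. Telescoping and Lemma~\ref{lem:near} therefore give
\[
\ep^{-1}[P(\tau_n>T)-u(0,0)]=\cD_n(\bar u)+O(\ep^{1/8}).
\]

Choose windows with $s_0=-T$, $R_j^2=c(T-s_j)$ and $s_{j+1}=s_j+R_j^2/4$, where $c$ is small. Let $\chi_j(t)$ be a partition of unity on $[0,T)$, supported in their middle halves and smooth at scale $R_j^2$. Let $\psi_j(y)$ be smooth at scale $R_j$, equal to $1$ for $y\le g(s_j)+R_j/4$ and to $0$ for $y\ge g(s_j)+R_j/2$. By interior estimates, the $w_j=\chi_j\psi_j\bar u$ are patches with uniform constants. Lemmas~\ref{lem:near} and~\ref{lem:patch} bound $m^r(w_j)$ and $J^r(w_j)$ by $CR_j^{1/8}$, which is summable. The same bound holds for $\cD_n(w_j)$ if $\ep\le\ep_0R_j$. Put
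\[
f^*=\bar u-\sum_jw_j,\qquad f_n^*=\bar u-\sum_{j:\,\ep\le\ep_0R_j}w_j,\qquad\Delta=1\wedge\bigl(\sqrt{T-t}+|y-g(T)|\bigr).
\]
For $t<T$, the function $f^*$ vanishes where $d\le C^{-1}\sqrt{T-t}$, and equals $u$ where $d\ge C\sqrt{T-t}$. Above the boundary, $u$ continues smoothly by the value $1$ past time $T$. Hence $|\partial_t^i\partial_y^kf^*|\le C_{ik}\Delta^{-2i-k}$. Also $f_n^*=f^*$ where $\Delta\ge C\ep$, while $f_n^*=O(1)$ and $Lf_n^*=O(\ep^{-2})$ on $\Omega$. By Lemma~\ref{lem:taylor},
\[
\ep^{-1}|L_\ep f_n^*-Lf_n^*|\le C(\Delta\vee\ep)^{-3},
\]
and $\ep^{-1}(L_\ep f_n^*-Lf_n^*)\to\frac16E\xi^3f^*_{yyy}$ uniformly on each set $\{\Delta\ge R\}$. For small $R\ge\ep$, Lemma~\ref{lem:near} gives $G_\ep I\{\Delta\le R\}(0,0)\le CR^{2+9/8}$, and similarly for $G$. So $\{\Delta\le R\}$ contributes $O(R^{1/8})$ to $\cD_n(f_n^*)$ and to $G|f^*_{yyy}|(0,0)$. It follows that $\cD_n(\bar u)$ tends to \eqref{limit}, and the bracket there is identified as before.

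For the remaining term, $u_y$ is bounded on $\{d\ge r\}$ and vanishes at time $T$. Thus
\[
\sum_jm^r(w_j)=u_y(0,0)-E[f_y^*(\tau^r,W(\tau^r));\tau^r<T].
\]
The variable in the expectation is $O(1/r)$, and vanishes unless $T-Cr^2\le\tau^r<T$. By the Markov property at time $T-Cr^2$ and Lemma~\ref{lem:near}, this event has probability $O(r^{9/8})$. So $\sum_jm^0(w_j)=u_y(0,0)$, as required.
\end{proof}

\section{Boundaries for which the approximation fails}\label{sec:sharp}

For Theorem~\ref{sharp}(a) we use a lacunary series. Let $r_j=4^{-j}$ and
\begin{equation}\label{series}
g(t)=-1+\sum_{j\ge1}\eta_jr_j\beta(16^jt),\quad|t|\le1,\qquad\beta(t)=\cos t-\sin2t,
\end{equation}
with $g$ constant on either side of $[-1,1]$. Suppose that the $\eta_j\ge0$ are uniformly small, tend to zero, and have $\sum\eta_j^3=\infty$. Then \eqref{flat} and \eqref{gauge} hold with
\[
\delta(r)=\max\Bigl\{\delta_0\sqrt r,\ C\sup_j\eta_j\min(r/r_j,r_j/r)^{1/2}\Bigr\}.
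\]
With $\Sigma(r)=\sum_{r_j\ge r}\eta_j^3$, we have $\int_r^1\delta(x)^3\,dx/x\le C(1+\Sigma(r))$.

Write \eqref{series} as $-1+\sum_\nu g_\nu\ee^{\ii\nu t}$, and call $\pm16^j$ and $\pm2\cdot16^j$ the frequencies of level $j$. Let $k_\nu=\sqrt{|\nu|}\,(1-\ii\operatorname{sgn}\nu)$, so that $L\ee^{\ii\nu t-k_\nu y}=0$. Define
\begin{align*}
A(t,r)&=r\sum_\nu2\ii\nu g_\nu\ee^{\ii\nu t-k_\nu r},\\
B(t,r)&=r^{-1}\sum_\nu g_\nu\ee^{\ii\nu t}\bigl[(1+k_\nu r)\ee^{-k_\nu r}-(1+\bar k_\nu r)\ee^{-\bar k_\nu r}\bigr].
\end{align*}
In both sums the terms of level $j$ are $O(\eta_j\min(r/r_j,r_j/r))$. So $A$ and $B$ are $O(\delta(r))$. Given $K$, call the levels with $K^{-6}\le r_j/r\le K^6$ \emph{central}. The other levels contribute $O(\delta(r)/K^3)$.

\begin{lem}\label{lem:linear}
At the point $(t_0,g(t_0)+r)$, uniformly for $0\le t_0\le1/2$ as $r\downarrow0$,
\[
rq=A(t_0,r)+o(\delta(r)),\qquad r(h_y/h-\check h_y/\check h)=B(t_0,r)+o(\delta(r)).
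\]
\end{lem}

\begin{proof}
Fix $K\ge8$, and let $R=Kr$. Let $\Gamma_j(t,x)$ be the sum of $g_\nu\ee^{\ii\nu t-k_\nu x}$ over the frequencies of level $j$. With sums over central levels only, put
\[
\Gamma=\sum_j[\Gamma_j(t,\ell)-\Gamma_j(t_0,0)]-\alpha\ell,\qquad\alpha=\sum_{r_j>R}\partial_x\Gamma_j(t_0,0)=O_K(\delta(r)).
\]
For small $r$ we have $|\Gamma|\le C\sum_j\eta_j\min(r_j,R^2/r_j)\le CR\delta(R)$ on $Q_R$. On the graph, $\ell=g(t)-g(t_0)=O_K(r\delta(r))$, and the non-central levels contribute $O(r\delta(r)/K)$ to this increment. So on the graph, $\Gamma=\ell+O(r\delta(r)/K)+O_K(r\delta(r)^2)$.

Apply Lemma~\ref{lem:flat} on $Q_R$ to $h/a_R-\ell+\Gamma$, with $\theta=2/K$, $M=CK^{3/2}r\delta(r)$ and $M'=Cr\delta(r)/K$. For small $r$ it gives
\[
h/a_R=(1+a)\ell-\sum_j[\Gamma_j(t,\ell)-\Gamma_j(t_0,0)]+O(r\delta(r)/K)\quad\text{on }Q_{2r},
\]
with $a=O_K(\delta(r))$. The remainder is annihilated by $L$, so interior estimates apply to it. Up to errors $O(\delta(r)/K)$, we obtain
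\[
rq=-r\sum_j\partial_x^2\Gamma_j(t_0,r),\qquad\frac{rh_y}h=1+\frac1r\sum_j\bigl[\Gamma_j(t_0,r)-\Gamma_j(t_0,0)-r\partial_x\Gamma_j(t_0,r)\bigr].
\]
The second formula holds for $\check h$ with $\bar k_\nu$ in place of $k_\nu$. Since $-k_\nu^2=2\ii\nu$ and $K$ is arbitrary, the lemma follows.
\end{proof}

Let $f(t)$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ for $t\ge1/2$. Take $F=-f'$ and $w=GF$. Since $w_y\ge0$, $Lw_y=0$ and $w$ is not identically zero, the strong maximum principle gives $m_0:=m(0,0)=w_y(0,0)>0$.

\begin{lem}\label{lem:diverge}
As $r\downarrow0$, $J_r(0,0)\sim(\sqrt2-1)m_0\Sigma(r)$.
\end{lem}

\begin{proof}
Let $p$ be the killed density from the origin. Put $\mu(t,r)=r^{-2}(pw)(t,g(t)+r)$, which is zero for $t\notin[0,1/2]$. Near the boundary, Lemma~\ref{lem:bh} and its time reversal give $w=ch+O^*(d^2)$ and $p=\check c\check h+O^*(d^2)$ at each time, with $c$ and $\check c$ bounded. By Lemma~\ref{lem:linear},
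\begin{equation}\label{integrand}
q^2(pw_y-p_yw)=d^{-1}\mu(t,d)\bigl[A^2B(t,d)+o(\delta(d)^3)\bigr]+O(d^{-1/8}).
\end{equation}
Lemmas~\ref{lem:h} and~\ref{lem:bh} also show that for fixed $K$,
\begin{equation}\label{slow}
\mu(t',r')=(1+o(1))\mu(t,r)+o(1)
\end{equation}
as $r\downarrow0$, uniformly for $|t'-t|\le Kr^2$ and $1/K\le r'/r\le K$.

We next find the total mass of $\mu$. It\^o's formula gives $GL(\zeta_rw_y)(0,0)=-m_0$. As $Lw_y=0$, the integrand is supported where $d$ is comparable to $r$. By \eqref{ident} it equals $\frac12r^{-2}cv\zeta''(D/r)D_y^2+O(1/r)$ there. Also $pcv=d\mu(t,d)+O(\delta(d)pv)$. Using Lemma~\ref{lem:occ}, \eqref{oneoverd} and \eqref{slow}, we get
\[
-m_0=\frac12\int x\zeta''(x)\,dx\int\mu(t,r)\,dt+o(1).
\]
Since $\int x\zeta''(x)\,dx=-1$, it follows that $\int\mu(t,r)\,dt\to2m_0$. If $|\nu|r^2$ is bounded below, then shifting $t$ by $\pi/\nu$ and using \eqref{slow} shows that $\int\mu(t,r)\ee^{\ii\nu t}\,dt\to0$.

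A non-zero sum of three central frequencies has modulus at least $K^{-12}r^{-2}$. Three frequencies can sum to zero only if they have the same level $j$, and they are then $\pm16^j(1,1,-2)$ in some order. Letting $K\to\infty$, we conclude that
\[
\int\mu(t,r)A^2B(t,r)\,dt=2m_0\sum_j\eta_j^3\Phi(r/r_j)+o(\delta(r)^3).
\]
Here $\Phi(x)=O(\min(x,1/x)^3)$ is the time average of $A^2B(t,x)$ when $g$ is replaced by $\beta$. By Lemma~\ref{lem:wronski} with $s$ fixed and small, and by \eqref{integrand},
\[
J_r(0,0)=m_0\Sigma(r)\int_0^\infty\Phi(x)\,\frac{dx}x+o(\Sigma(r)).
\]

It remains to evaluate the integral. Let
\[
\Lambda(a,k)=\int_0^\infty(1+kx)\ee^{-(a+k)x}\,dx=\frac{a+2k}{(a+k)^2}.
\]
The Fourier coefficients of $\beta$ satisfy $\beta_1^2\beta_{-2}=-\ii/8$. So the integral is $2\operatorname{Re}(-\ii\Xi/8)$, where
\[
\Xi=-4\bigl[\Lambda(2k_1,k_{-2})-\Lambda(2k_1,\bar k_{-2})\bigr]+16\bigl[\Lambda(k_1+k_{-2},k_1)-\Lambda(k_1+k_{-2},\bar k_1)\bigr].
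\]
After multiplication by $k_1=1-\ii$, these four values of $\Lambda$ are, in order,
\[
\frac{5-\ii\sqrt2}9,\qquad\sqrt2-1,\qquad\frac{7-5\ii\sqrt2}{18},\qquad\frac{1-(2\sqrt2-1)\ii}4.
\]
Hence $\Xi=4(\sqrt2-1)(1+\ii)/(1-\ii)=4(\sqrt2-1)\ii$, and the integral equals $\sqrt2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
We have $Ef(\tau_0)=1-GF(0,0)$ and $Ef(\tau_n)=1-G_\ep F(0,0)+O(\ep^2)$. Also $\Sigma(\ep(1+|\xi|))/\Sigma(\ep)$ is at most $1$ and tends to $1$. So Theorem~\ref{local}, Lemma~\ref{lem:diverge} and dominated convergence give
\[
\sqrt n\,[Ef(\tau_n)-Ef(\tau_0)]\sim\frac{\sqrt2-1}6\,m_0\,EX^3\,\Sigma(1/\sqrt n),
\]
which diverges.

It remains to choose the $\eta_j$ so that $\omega_b\le\omega$. Replacing $\omega(s)$ by $\omega(s)\wedge\sqrt s$, we may assume that the numbers $\sigma_j=\omega(r_j^2)/r_j$ are bounded; they satisfy $\sum\sigma_j^3=\infty$. Call $j$ \emph{dominant} if $\sigma_j\ge2^{-|i-j|}\sigma_i$ for all $i$. For each $i$, an index $j$ maximizing $2^{-|i-j|}\sigma_j$ is dominant and has $\sigma_i\le2^{-|i-j|}\sigma_j$. So $\sum\sigma_j^3$ diverges along the dominant indices. Along them $\sigma_jr_j$ decreases geometrically and $\sigma_j/r_j$ increases geometrically. By concavity,
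\[
\sum_{j\text{ dominant}}\sigma_jr_j\min(1,s/r_j^2)\le C\sup_j\omega(r_j^2)\min(1,s/r_j^2)\le C\omega(s).
\]
Take $\eta_j=\theta_j\sigma_j$ for dominant $j$ and $\eta_j=0$ otherwise. Here the $\theta_j$ are uniformly small and tend to zero so slowly that $\sum\eta_j^3=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Return to the original orientation. Let $\Pi(b)=P(W<b\text{ on }[0,1])$, and let $\Pi'(b)=-u_x(0,0)$ be its derivative under vertical shifts of $b$. The strong maximum principle gives $\Pi'(b)>0$.

We choose rapidly increasing powers of two $n_j=\ep_j^{-2}$ for which $\omega(\ep_j^2)/\ep_j$ is bounded below, and put
\[
b^j(t)=1-c\sum_{i\le j}\ep_i(1-\cos2\pi n_it),\qquad b=\lim b^j.
\]
For small $c>0$ we have $b\ge1/2$ and, by concavity as above, $\omega_b\le\omega$. At multiples of $1/n_j$, the boundary $b$ agrees with the Lipschitz function $b^{j-1}$. If $n_j$ is chosen large enough given $b^{j-1}$, Theorem~\ref{main} yields
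\[
P(\tau_{n_j}>1)=\Pi(b^{j-1})+\rho\ep_j\Pi'(b^{j-1})+o(\ep_j).
\]

Let $b_\pm=b^{j-1}-c\ep_j\pm c\ep_j\cos2\pi n_jt$, so that $b\le b^j=b_+$. Log-concavity of Wiener measure~\cite{bo74} gives $\Pi(b_+)\Pi(b_-)\le\Pi(b^{j-1}-c\ep_j)^2$. If $n_j$ is large enough, then $b_-(t+\ep_j^2/2)=b_+(t)+o(\ep_j)$ uniformly in $t$. By interior estimates, moving the starting point by $\ep_j^2/2$ in time and $o(\ep_j)$ in space changes a non-crossing probability by $o(\ep_j)$. Therefore
\[
\Pi(b_-)=P(W<b_+\text{ on }[0,1-\ep_j^2/2])+o(\ep_j)\ge\Pi(b_+)-o(\ep_j).
\]
These two inequalities give
\[
\Pi(b)\le\Pi(b_+)\le\Pi(b^{j-1})-c\ep_j\Pi'(b^{j-1})+o(\ep_j).
\]
Since $b^j\to b$ uniformly, interior estimates also give $\Pi'(b^j)\to\Pi'(b)$. Hence
\[
\liminf_{j\to\infty}\sqrt{n_j}\,[P(\tau_{n_j}>1)-\Pi(b)]\ge(\rho+c)\Pi'(b),
\]
whereas the conclusion of Theorem~\ref{sym} would make the limit $\rho\Pi'(b)$.
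\end{proof}

\end{document}
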